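# Counting magic squares in polynomial time: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok, Samorodnitsky and Yong showed that the number of $n\times n$ nonnegative integer matrices with all line sums $t$ can be approximated within relative error $\varepsilon$ in time $\varepsilon^{-O(1)}N^{O(\log N)}$, where $N=nt$. We give a short, self-contained proof with a polynomial running time. The algorithm fills in the matrix one column at a time and averages importance weights. The analysis rests on the Cauchy–Schwarz and Jensen inequalities. It uses no Markov chains, permanents or optimization.

## 1. Introduction

Let $\Sigma(n,t)$ be the set of *magic squares*: $n\times n$ nonnegative integer matrices with every row and column sum equal to $t\ge1$. Put $N=nt$. Since $|\Sigma(1,t)|=1$ and $|\Sigma(2,t)|=t+1$, we assume $n\ge3$. Let
$$h_k(s)=\binom{s+k-1}{k-1}$$
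be the number of ways to write $s$ as an ordered sum of $k$ nonnegative integers, with $h_k(s)=0$ for $s<0$. Good's heuristic estimate [10] for $|\Sigma(n,t)|$ is
$$G=\frac{h_n(t)^{2n}}{h_{n^2}(N)}.$$

### Previous results

Barvinok, Samorodnitsky and Yong [1] gave two randomized algorithms. The first approximates $|\Sigma(n,t)|$ within relative error $\varepsilon$ in time $\varepsilon^{-O(1)}N^{O(\log N)}$ in the unit cost model. The second runs in time polynomial in $N$ and approximates it within a factor $N^{O(\log N)}$. Their proof uses the van der Waerden and Bregman–Minc inequalities, matrix scaling, sampling and integration of log-concave densities, the Jerrum–Sinclair–Vigoda permanent algorithm, and the Dyer–Kannan–Mount algorithm for large $t$. The method was extended to "smooth" margins in [2].

In 2026, polynomial-time approximation schemes were found for arbitrary margins. OpenAI's scheme [12] allows binary-encoded margins and cell bounds. It uses Lorentzian-type signature inequalities, transport estimates for a Markov chain, and annealing. Chen and Liu [6, Corollary C.21] treat contingency tables as an application of their work on common bases of two matroids. That work combines a Poincaré inequality with stochastic optimization of external fields.

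Canfield and McKay [5] proved that $|\Sigma(n,t)|\sim e^{1/2}G$ as $n\to\infty$, provided $t/n$ is not too small. Such a formula does not give a prescribed accuracy $\varepsilon$.

### The result

**Theorem.** *Let $n\ge3$, $t\ge1$ and $K=\lceil4n^{9/2}\rceil$.*

1. *For every $0<\varepsilon<1$, a randomized algorithm approximates $|\Sigma(n,t)|$ within relative error $\varepsilon$, with probability at least $3/4$, in $O(n^{9/2}N^2\varepsilon^{-2})$ operations.*
2. *We have $G\le|\Sigma(n,t)|\le KG$.*
3. *An exactly uniform element of $\Sigma(n,t)$ can be generated in $O(n^{9/2}N^2)$ expected operations.*

An operation is an arithmetic operation, a comparison, or a draw of a uniform integer from a given range. The bit complexity is polynomial as well.

Part 1 implies the main theorem of [1]. Part 2 replaces the second algorithm of [1] by a closed formula, with a polynomial error factor independent of $t$. Part 3 comes at no extra cost.

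### What is new

The existence of polynomial-time algorithms is already known from [6, 12]. Those results are much more general than ours, and [12] is polynomial even in $\log t$. Our contribution is a far simpler proof for magic squares, which invokes no earlier counting or sampling theorem, together with the bounds in Part 2.

The algorithm itself is not new. Sequential importance sampling for tables was developed by Chen, Diaconis, Holmes and Liu [7]. Eisinger and Chen [9] proposed drawing columns according to Good's estimate, and Harrison and Miller [11] drew columns by dynamic programming. For $0/1$ tables, such methods are provably efficient for certain sparse margins [4], but can need exponentially many samples in general [3].

The new step is a worst-case bound on the importance weights, which comes from Lemma 2. That lemma is an approximate version of comparison by relative log-concavity, an idea found in Davenport and Pólya [8] and Yu [14]. Lemma 1 is the square case of an inequality conjectured in [5]. I have not found it in the literature, but its proof is so short that it may be known.

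Throughout, $\mathbb Z_+=\{0,1,2,\dots\}$, and $|x|$ is the sum of the coordinates of a vector $x$.

## 2. The sampling procedure

The vector $r$ records the row sums that remain to be filled, and $k$ is the number of empty columns.

> Start with $r=(t,\dots,t)$. For $k=n,n-1,\dots,2$, choose the next column $x\in\mathbb Z_+^n$, subject to $|x|=t$, with probability proportional to
> $$\prod_{i=1}^n h_{k-1}(r_i-x_i),$$
> and replace $r$ by $r-x$. Take the remaining vector $r$ as the last column.

At step $k$ we have $r\ge0$ and $|r|=kt$. The columns of positive probability are exactly those with $0\le x\le r$ and $|x|=t$, and such a column always exists. So the output is always a magic square, and every magic square $D$ is output with some probability $\pi(D)>0$. Its *weight* $W(D)=1/\pi(D)$ therefore satisfies
$$\mathbb E\,W=|\Sigma(n,t)|.\tag{1}$$

To compute the weight, fix $k$ and $r$, and let $X=(X_1,\dots,X_n)$ have independent coordinates with
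$$\mathbb P(X_i=j)=\frac{h_{k-1}(r_i-j)}{h_k(r_i)},\qquad 0\le j\le r_i.\tag{2}$$
Thus $X_i$ is the first part of a uniformly random decomposition of $r_i$ into $k$ ordered nonnegative parts. Put $q_k(r)=\mathbb P(|X|=t)$. Step $k$ draws $X$ conditioned on $|X|=t$, so it selects $x$ with probability
$$\frac1{q_k(r)}\prod_{i=1}^n\frac{h_{k-1}(r_i-x_i)}{h_k(r_i)}.$$
The product over all steps telescopes. Since $h_1=1$ on $\mathbb Z_+$, we get
$$W(D)=h_n(t)^n\prod_{k=2}^n q_k(r^{(k)}),\tag{3}$$
where $r^{(k)}$ is the value of $r$ at the start of step $k$.

We shall prove that $\mathbb E\,W\ge G$ and that $W\le KG$ always. The theorem follows quickly from these two bounds.

## 3. The mean weight is at least $G$

**Lemma 1.** $|\Sigma(n,t)|\ge G$.

*Proof.* For $r,c\in\mathbb Z_+^n$ with $|r|=|c|=N$, let $M_{r,c}$ be the number of nonnegative integer matrices with row sums $r$ and column sums $c$. This is the coefficient of $y^rz^c$ in
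$$\prod_{i,j=1}^n\frac1{1-y_iz_j}=\exp\Big(\sum_{m\ge1}\frac{P_m(y)P_m(z)}m\Big),\qquad P_m(y)=\sum_i y_i^m.$$
This classical identity of formal series [13, §7.7] follows by taking logarithms.

Expand the exponential. The part of degree $N$ in $y$ is a finite sum of positive multiples of products $g(y)g(z)$, where each $g$ is a product of the $P_m$ of total degree $N$. Hence $M$ is a sum of positive multiples of matrices $vv^{\mathsf T}$, and so is positive semidefinite.

Let $b$ be the standard basis vector indexed by $(t,\dots,t)$, and let $\mathbf 1$ be the all-ones vector. Then
$$b^{\mathsf T}Mb=|\Sigma(n,t)|,\qquad b^{\mathsf T}M\mathbf 1=h_n(t)^n,\qquad \mathbf 1^{\mathsf T}M\mathbf 1=h_{n^2}(N).$$
The claim is the Cauchy–Schwarz inequality $(b^{\mathsf T}M\mathbf 1)^2\le(b^{\mathsf T}Mb)(\mathbf 1^{\mathsf T}M\mathbf 1)$. ∎

## 4. Comparison with a negative binomial distribution

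Put $\theta=t/(n+t)$, and let $S$ have the negative binomial distribution
$$p(s)=\mathbb P(S=s)=h_n(s)\,\theta^s(1-\theta)^n,\qquad s\in\mathbb Z_+.$$
It is a sum of $n$ independent geometric variables of mean $t/n$, so $\mathbb E\,S=t$. Also
$$(s+1)\,p(s+1)=\theta(s+n)\,p(s).\tag{4}$$

For a geometric variable, the ratio of consecutive probabilities is constant. The next lemma says that if these ratios are nearly constant for $n$ independent variables, then their sum is not much more likely than $S$ to equal $t$.

**Lemma 2.** *Let $X_1,\dots,X_n$ be independent, with $X_i$ having support $\{0,\dots,r_i\}$. Put*
$$\rho_i(j)=\frac{\mathbb P(X_i=j+1)}{\mathbb P(X_i=j)}\quad(0\le j<r_i),\qquad \rho_i(j)=0\quad(j\ge r_i),$$
*and suppose that each $\rho_i$ is nonincreasing. Let $B=\sum_iB_i$, where*
$$B_i=(X_i+1)(X_i+2)\,\rho_i(X_i)\big(\rho_i(X_i)-\rho_i(X_i+1)\big)\ge0.$$
*Then*
$$\mathbb P(|X|=t)\le p(t)\Big(1+\frac{\mathbb E\,B}{n\theta}\Big).$$

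*Proof.* Let $q(s)=\mathbb P(|X|=s)$ and $L(s)=q(s)/p(s)$, so that $\mathbb E\,L(S)=1$. If $L$ were convex, Jensen's inequality would give $L(t)\le1$. We show that $L$ is nearly convex, and then correct it.

**Step 1: second differences of $L$.** Write $[Y]_s=\mathbb E\big(Y\,\mathbf 1_{\{|X|=s\}}\big)$, and put
$$A=\sum_i(X_i+1)\rho_i(X_i),\qquad C=\sum_i(X_i+1)\rho_i(X_i)^2.$$
The first and second derivatives of the polynomial $\mathbb E\,z^{X_i}$ are
$$\mathbb E\big((X_i+1)\rho_i(X_i)\,z^{X_i}\big)\quad\text{and}\quad\mathbb E\big((X_i+1)(X_i+2)\rho_i(X_i)\rho_i(X_i+1)\,z^{X_i}\big).$$
In the second expression, the factor multiplying $z^{X_i}$ equals
$$(X_i+1)^2\rho_i(X_i)^2+(X_i+1)\rho_i(X_i)^2-B_i.$$
Differentiate $\sum_sq(s)z^s=\prod_i\mathbb E\,z^{X_i}$ once and twice, and compare coefficients of $z^s$. By independence,
$$(s+1)q(s+1)=[A]_s,\qquad (s+1)(s+2)q(s+2)=[A^2+C-B]_s.$$

On the event $|X|=s$ we have $\sum_i(X_i+1)=s+n$. There Cauchy–Schwarz gives $C\ge A^2/(s+n)$, and so
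$$A^2+C\ge\frac{s+n+1}{s+n}\,A^2.$$
Put $a=A/(\theta(s+n))$. Using (4), we obtain
$$L(s)=\frac{[1]_s}{p(s)},\qquad L(s+1)=\frac{[a]_s}{p(s)},\qquad L(s+2)\ge\frac{[a^2]_s}{p(s)}-\frac{[B]_s}{\theta(s+1)(s+n+1)p(s+1)}.$$
Since $1-2a+a^2\ge0$, setting $u=s+1$ gives, for every $u\ge1$,
$$L(u-1)-2L(u)+L(u+1)\ge-\delta_u,\qquad\text{where}\quad\delta_u=\frac{[B]_{u-1}}{\theta\,u(u+n)\,p(u)}\ge0.\tag{5}$$
Only finitely many $\delta_u$ are nonzero.

**Step 2: correcting functions.** For $u\ge1$ define
$$g_u(s)=\begin{cases}\max(u-s,0)&\text{if }u<t,\\ \max(s-u,0)&\text{if }u\ge t.\end{cases}$$
Then $g_u(t)=0$, and the centred second difference of $g_u$ is $1$ at $u$ and $0$ elsewhere. We claim that
$$\mathbb E\,g_u(S)\le\frac{u(u+n)\,p(u)}n.\tag{6}$$

By (4), $(s+1)p(s+1)-s\,p(s)=(1-\theta)(t-s)p(s)$. Summing over $s<u$ and using $\mathbb E\,S=t$, we get
$$\sum_{s<u}(t-s)p(s)=\sum_{s\ge u}(s-t)p(s)=\frac{t+n}n\,u\,p(u).\tag{7}$$
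Put $\lambda=(u+n)/(t+n)$, and note that
$$\lambda(t-s)-(u-s)=\frac{(t-u)(s+n)}{t+n}.$$
If $u<t$, this gives $u-s\le\lambda(t-s)$, which we multiply by $p(s)$ and sum over $s<u$. If $u\ge t$, it gives $s-u\le\lambda(s-t)$, which we multiply by $p(s)$ and sum over $s\ge u$. In both cases $\mathbb E\,g_u(S)$ is at most $\lambda$ times the quantity in (7). This proves (6).

**Step 3: Jensen's inequality.** By (5), the sequence $L+\sum_u\delta_ug_u$ is convex on $\mathbb Z_+$. Its value at $t=\mathbb E\,S$ is $L(t)$. By Jensen's inequality and (6),
$$L(t)\le\mathbb E\,L(S)+\sum_{u\ge1}\delta_u\,\mathbb E\,g_u(S)\le1+\sum_{u\ge1}\frac{[B]_{u-1}}{n\theta}=1+\frac{\mathbb E\,B}{n\theta}.\qquad∎$$

## 5. Every weight is at most $KG$

**Lemma 3.** *Let $r\in\mathbb Z_+^n$ with $|r|=kt$. Then*
$$q_k(r)\le1-\theta\quad\text{for }k\ge2,\qquad\qquad q_k(r)\le\frac k{k-3}\,p(t)\quad\text{for }k\ge4.$$

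*Proof.* Let the $X_i$ be as in (2), and choose $i$ with $r_i\ge kt/n$. The largest point probability of $X_i$ is
$$\mathbb P(X_i=0)=\frac{k-1}{r_i+k-1}\le\frac n{n+t}=1-\theta.$$
Conditioning on the other coordinates gives the first bound.

Now let $k\ge4$, and let $i$ be arbitrary. For $0\le j\le r_i$, write $y=r_i-j$. Then $\rho_i(j)=y/(y+k-2)$. This is nonincreasing in $j$, so Lemma 2 applies. For $j<r_i$,
$$
\begin{aligned}
\mathbb P(X_i=j)\,\rho_i(j)\big(\rho_i(j)-\rho_i(j+1)\big)
&=\frac{h_{k-1}(y-1)}{h_k(r_i)}\cdot\frac{k-2}{(y+k-2)(y+k-3)}\\
&=\frac{h_{k-3}(y-1)}{(k-3)\,h_k(r_i)}\cdot\frac{y+k-4}{y+k-2}.
\end{aligned}
$$
The last fraction is at most $1$, and $j=r_i$ contributes nothing to $\mathbb E\,B_i$. Also $(j+1)(j+2)=2h_3(j)$, and the convolution of $h_3$ with $h_{k-3}$ is $h_k$. Hence
$$\mathbb E\,B_i\le\frac{2\sum_jh_3(j)\,h_{k-3}(r_i-1-j)}{(k-3)\,h_k(r_i)}=\frac{2\,h_k(r_i-1)}{(k-3)\,h_k(r_i)}=\frac2{k-3}\cdot\frac{r_i}{r_i+k-1}.$$
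The function $v\mapsto v/(v+k-1)$ is concave for $v\ge0$, and the $r_i$ have average $kt/n$. Therefore
$$\mathbb E\,B\le\frac{2n}{k-3}\cdot\frac{kt}{kt+(k-1)n}\le\frac{2n\theta}{k-3}\cdot\frac k{k-1}\le\frac{3n\theta}{k-3}.$$
Lemma 2 now gives $q_k(r)\le\big(1+\frac3{k-3}\big)p(t)$, as required. ∎

**Lemma 4.** *$W(D)\le KG$ for every $D\in\Sigma(n,t)$.*

*Proof.* In (3), use the first bound of Lemma 3 for $k=2,3$ and the second for $k\ge4$. Since $\prod_{k=4}^n\frac k{k-3}=\binom n3$,
$$W(D)\le\binom n3(1-\theta)^2\,h_n(t)^n\,p(t)^{n-3}.$$
The number $h_{n^2}(N)\,\theta^N(1-\theta)^{n^2-1}$ is a binomial probability, so it is at most $1$. Thus
$$G\ge h_n(t)^{2n}\,\theta^N(1-\theta)^{n^2-1}=\frac{h_n(t)^n\,p(t)^n}{1-\theta}.$$

Finally, put $\alpha_m=m!\,(e/m)^m$. This sequence increases because $(1+1/m)^m<e$, and Stirling's bound gives $\alpha_n\le e\sqrt n$. Hence
$$\frac{p(t)}{1-\theta}=\binom{n+t}n\frac{t^tn^n}{(n+t)^{n+t}}=\frac{\alpha_{n+t}}{\alpha_t\,\alpha_n}\ge\frac1{e\sqrt n}.$$
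Combining the three estimates,
$$\frac{W(D)}G\le\binom n3\Big(\frac{1-\theta}{p(t)}\Big)^3\le\frac{e^3}6\,n^{9/2}\le K.\qquad∎$$

## 6. Proof of the theorem

Write $\mu=|\Sigma(n,t)|$. By (1) and Lemmas 1 and 4,
$$G\le\mu=\mathbb E\,W\le\max_DW(D)\le KG\le K\mu.\tag{8}$$
This proves **Part 2**.

**Cost of one run.** Tabulate $h_k(s)$ for $k\le n$ and $s\le t$ by Pascal's rule. At step $k$, put $Z_0(0)=1$ and $Z_0(s)=0$ for $s>0$, and compute
$$Z_i(s)=\sum_{j=0}^sh_{k-1}(r_i-j)\,Z_{i-1}(s-j)\qquad(1\le i\le n,\ 0\le s\le t).$$
To draw the column, start with $s=t$. For $i=n,\dots,1$, choose $x_i=j$ with probability $h_{k-1}(r_i-j)Z_{i-1}(s-j)/Z_i(s)$, and replace $s$ by $s-j$.

These probabilities multiply to $\prod_ih_{k-1}(r_i-x_i)/Z_n(t)$, as required. We also obtain $q_k(r)=Z_n(t)/\prod_ih_k(r_i)$. Each column costs $O(nt^2)$ operations. So, by (3), one run produces $D$ and $W(D)$ in $O(N^2)$ operations.

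**Part 1.** Output the average $\overline W$ of the weights from $m=\lceil4K/\varepsilon^2\rceil$ independent runs. By (8),
$$\operatorname{Var}W\le(\max W)\,\mathbb E\,W\le K\mu^2.$$
Chebyshev's inequality gives
$$\mathbb P\big(|\overline W-\mu|>\varepsilon\mu\big)\le\frac K{m\varepsilon^2}\le\frac14.$$
The total cost is $O(mN^2)=O(n^{9/2}N^2\varepsilon^{-2})$.

**Part 3.** Run the procedure and accept its output $D$ with probability $W(D)/(KG)$, which is at most $1$ by (8). Repeat until an output is accepted. In one run, each magic square is produced and accepted with the same probability $1/(KG)$, so the result is uniform. The expected number of runs is $KG/\mu\le K$. ∎

**Bit complexity.** Each $Z_i(s)$ is an integer at most $h_n(t)^n\le n^N$, so the weights and their average are rationals of polynomial bit length. A uniform integer in a given range can be drawn from fair bits by rejection, with each attempt succeeding with probability at least $1/2$. Limiting each draw to $O(\log(N/\varepsilon))$ attempts adds at most $1/12$ to the failure probability in Part 1. The counting algorithm then succeeds with probability at least $2/3$, and on every execution it uses a number of bit operations polynomial in $N$ and $1/\varepsilon$.
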